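\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=30mm]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{question}[proposition]{Question}
\newtheorem{example}[proposition]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RP}{\mathbb{R}P}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Fr}{\operatorname{Fr}}
\newcommand{\Homeo}{\operatorname{Homeo}}
\newcommand{\Diffeo}{\operatorname{Diffeo}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\ol}{\overline}
\newcommand{\lra}{\longrightarrow}

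\begin{document}
\title{Pushing $K3$ summands and stable pseudo-isotopy of 4-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Orson, Powell and Randal-Williams proved that a diffeomorphism of a closed $4$-manifold can be topologically pseudo-isotopic to the identity without being stably smoothly pseudo-isotopic to it. We give a short proof, using Rochlin's theorem and the theory of simply connected $4$-manifolds. Our diffeomorphism is a product of three conjugates of a map that pushes a connected summand around a loop. It is even topologically isotopic to the identity, so it also shows that topologically isotopic diffeomorphisms need not be stably smoothly isotopic.
\end{abstract}
\maketitle

\section{Introduction}

Many differences between smooth and topological $4$-manifolds disappear once enough copies of $S^2\times S^2$ have been added. Gompf~\cite{Gom84} showed that homeomorphic closed orientable smooth $4$-manifolds become diffeomorphic in this way. For diffeomorphisms of a closed simply connected $4$-manifold, a topological isotopy likewise yields a smooth isotopy after stabilising, by work of Kreck~\cite{Kre79}, Quinn~\cite{Qui86,GGHKP} and Gabai~\cite{Gab22}. Rochlin's theorem is a source of exceptions. For instance, Kreck's manifolds $\RP^4\#K3$ and $\RP^4\#11(S^2\times S^2)$ are homeomorphic but not stably diffeomorphic~\cite{Kre84a}. Orson, Powell and Randal-Williams asked whether there are also exceptions among diffeomorphisms.

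\begin{question}[{\cite[Question~1.1]{OPRW}}]\label{q:main}
Must two topologically isotopic diffeomorphisms of a closed $4$-manifold be stably smoothly isotopic?
\end{question}

They showed that the answer to the corresponding question about pseudo-isotopy is no. We give a short new proof of their theorem, with an example that also settles Question~\ref{q:main}.

\subsection{Topological isotopy does not give stable smooth pseudo-isotopy}
A \emph{topological} (respectively \emph{smooth}) \emph{pseudo-isotopy} between diffeomorphisms $f_0$ and $f_1$ of a closed $4$-manifold $X$ is a homeomorphism (respectively diffeomorphism) of $X\times I$ equal to $f_i$ on $X\times\{i\}$. A \emph{stabilisation} of $f$ is a diffeomorphism $f'\#\Id$ of $X\#k(S^2\times S^2)$, where $k\geq0$ and $f'$ is smoothly isotopic to $f$ and fixes the disc used for the sum. The result can depend on $f'$, even when $f=\Id$, and we allow every choice. Two diffeomorphisms are \emph{stably smoothly (pseudo-)isotopic} if some stabilisation of one is smoothly (pseudo-)isotopic to some stabilisation of the other.

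\begin{thmx}[{\cite[Theorem~A]{OPRW}}]\label{thm:A}
Some closed smooth $4$-manifold has a diffeomorphism that is topologically pseudo-isotopic to the identity, but is not stably smoothly pseudo-isotopic to the identity.
\end{thmx}

We prove the following stronger statement. Let $A$ be the quotient of $S^2\times S^2$ by the involution $(x,y)\mapsto(-x,-y)$. It is orientable and has fundamental group $\Z/2$.

\begin{thmx}\label{thm:B}
The closed, oriented, smooth $4$-manifold
\[
X=A\,\#\,2K3\,\#\,2\ol{K3}\,\#\,4(S^2\times S^2)
\]
has a diffeomorphism $f$ that is topologically isotopic to the identity, but is not stably smoothly pseudo-isotopic to the identity.
\end{thmx}

An isotopy is a pseudo-isotopy, so Theorem~\ref{thm:B} implies Theorem~\ref{thm:A} and answers Question~\ref{q:main} in the negative.

\subsection{The idea of the proof}
Put $K=K3\#(S^2\times S^2)$, and let $r$ be the diffeomorphism of $X$ that pushes one summand $K$ around the nontrivial loop. Topologically $K$ splits into two equal halves, so the summand $K\#K$ of $X$ splits into four equal pieces. Pushing these pieces separately gives commuting topological mapping classes $p_1,\dots,p_4$ with $p_i^2=1$ and $[r]=p_1p_2$. A theorem of Wall provides a diffeomorphism $d$ that, up to topological isotopy, permutes the first three pieces cyclically. We take
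\[
f=r\circ(d\,r\,d^{-1})\circ(d^2r\,d^{-2}).
\]
Its topological mapping class is $(p_1p_2)(p_2p_3)(p_3p_1)=1$.

On the smooth side, the bordism class of the mapping torus defines a homomorphism $\mu$ to an abelian group, which is unchanged by smooth pseudo-isotopy and by stabilisation. Thus $\mu(f)=3\mu(r)$. The class $\mu(r)$ is represented by $K\times S^1$, and Rochlin's theorem shows that no odd multiple of it vanishes.

\subsection{Discussion}
The examples in~\cite{OPRW} are stabilisations of certain aspherical manifolds. There the diffeomorphism is produced by Kirby--Siebenmann smoothing theory and the stable $s$-cobordism theorem. It is detected by comparing PL normal invariants, using stable homotopy theory, and a separate argument deals with the choices involved in stabilising. None of these steps is needed here, and we use no result of~\cite{OPRW}. Apart from standard algebraic and differential topology, our inputs are the four theorems in Section~\ref{sec:inputs}. We do not recover the particular examples of~\cite{OPRW} or the other theorems of that paper.

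Several ingredients have earlier sources. The relevance of $2$-torsion in $H_1$ was identified in~\cite{OPRW}. Moving a topological summand of $K3$ around a loop is the mechanism behind Kreck's example~\cite{Kre84a}; see also~\cite{KP25}. Disc pushing occurs in~\cite[\S5]{AKMR15} and~\cite[\S7]{OPRW} as the ambiguity in stabilisation. For bordism of mapping tori as an invariant of diffeomorphisms, see~\cite{Kre84b}. Lemma~\ref{lem:rochlin} is a form of the known fact that $K3$ is nonzero in $\mathrm{Pin}^+$ bordism~\cite{Kre84a,KT90}. The passage from a $5$-manifold to a $\mathrm{Pin}^+$ hypersurface that underlies it is used by Hambleton and Su~\cite{HS13} to classify certain $5$-manifolds with fundamental group $\Z/2$. What we add is the threefold relation above, and the observation that this bordism invariant does not respect it.

\vspace{2ex}
\noindent\textbf{Organisation.}
Section~\ref{sec:inputs} states the theorems that we quote. Section~\ref{sec:structures} introduces the bordism group, and Section~\ref{sec:mu} the invariant $\mu$. Theorem~\ref{thm:B} is proved in Section~\ref{sec:proof}.

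\vspace{2ex}
\noindent\textbf{Conventions.}
Unless stated otherwise, manifolds are compact, smooth and oriented, and diffeomorphisms preserve orientation. A \emph{disc} in a $4$-manifold is an orientation-preserving embedding of $D^4$, and a diffeomorphism \emph{fixes} a disc if it is the identity near it. We write $V^\circ$ for the complement of the interior of a disc in $V$, and form $M\#V$ by replacing a disc of $M$ with $V^\circ$. The mapping torus of $g\colon Y\to Y$ is $T_g=(Y\times I)/((y,1)\sim(g(y),0))$. The signature is denoted by $\sigma$.

\section{Four theorems on 4-manifolds}\label{sec:inputs}

\begin{theorem}[Rochlin~\cite{Roc52}]\label{thm:rochlin}
The signature of a closed smooth spin $4$-manifold is divisible by $16$.
\end{theorem}

\begin{theorem}[{Freedman~\cite[Theorem~1.5]{Fre82}}]\label{thm:freedman}
Every even unimodular symmetric form over $\Z$ is the intersection form of a closed, simply connected, oriented topological $4$-manifold. This manifold is unique up to orientation-preserving homeomorphism.
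\end{theorem}

As usual, the annulus theorem~\cite{Qui82} lets us choose such a homeomorphism to match up two given discs with bicollared boundaries.

\begin{theorem}[{Wall~\cite[Theorem~2]{Wal64}}]\label{thm:wall}
Let $V$ be a closed, simply connected, smooth $4$-manifold with indefinite intersection form. Every isometry of the intersection form of $V\#(S^2\times S^2)$ is induced by a diffeomorphism.
\end{theorem}

The last theorem is due to Perron~\cite{Per86} and Quinn~\cite{Qui86,GGHKP} for closed manifolds. We use the relative version, which is also an input to~\cite{OPRW}.

\begin{theorem}[{\cite[Corollary~C]{OP}}]\label{thm:PQ}
Let $V$ be a closed, simply connected $4$-manifold. A homeomorphism of $V^\circ$ that is the identity on the boundary and on $H_2(V^\circ;\Z)$ is topologically isotopic to the identity rel.\ boundary.
\end{theorem}

\section{$\Z/4$-structures and Rochlin's theorem}\label{sec:structures}

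Let $\Fr(M)$ be the oriented frame bundle of a manifold $M$ of dimension at least $4$. Its fibres are connected, with fundamental group $\Z/2$.

\begin{definition}
A \emph{$\Z/4$-structure}, or simply a \emph{structure}, on $M$ is a class $\phi\in H^1(\Fr(M);\Z/4)$ that is nonzero on every fibre.
\end{definition}

This is an elementary description of a $\mathrm{Spin}\times_{\Z/2}\Z/4$-structure, analogous to the description of a spin structure by a class in $H^1(\Fr(M);\Z/2)$. Adding a trivial line to the tangent bundle does not change $H^1$ of the frame bundle. So structures restrict to boundaries, and by Mayer--Vietoris they can be glued along boundaries on which they agree. We write $\Omega_n$ for the resulting bordism group of closed $n$-manifolds with structure.

The mod $2$ reduction of $\phi$ vanishes on the fibres, so it is pulled back from a unique class $a\in H^1(M;\Z/2)$. We always use the letter $a$ for this class. It satisfies
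\begin{equation}\label{eq:w2}
w_2(M)=a^2.
\end{equation}
Indeed, $\phi$ is represented by a map of fibrations from $\Fr(M)\to M$ to $B\Z/4\to B\Z/2$, which covers $a$ and is nontrivial on the fundamental groups of the fibres. The generator of $H^1(-;\Z/2)$ of the fibre transgresses to $w_2(M)$ in the first fibration, and to the square of the generator of $H^1(B\Z/2;\Z/2)$ in the second.

\begin{example}\label{ex:A}
The frame bundle of $\RP^5$ deformation retracts to $\mathrm{SO}(6)/\{\pm I\}$. The fundamental group of this space is the centre of $\mathrm{Spin}(6)\cong\mathrm{SU}(4)$, which is $\Z/4$. The loop in the fibre is nontrivial in this group, since $\pi_1(\RP^5)=\Z/2$. So an isomorphism $\pi_1\Fr(\RP^5)\cong\Z/4$ is a structure, and it has $a\neq0$. Now
\[
A=\partial\,\{[x:y]\in\RP^5 \mid x,y\in\R^3,\ |x|\leq|y|\},
\]
and $\pi_1(A)\to\pi_1(\RP^5)$ is an isomorphism. Hence $A$ has a null-bordant structure with $a\neq0$.
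\end{example}

\begin{example}\label{ex:sum}
If $V$ is simply connected and spin, then $\pi_1\Fr(V)=\Z/2$ is generated by the loop in the fibre, so $V$ has exactly one structure. Suppose also that $V$ is a closed $4$-manifold, and let $M$ be a closed connected $4$-manifold with a structure $\phi$. Attaching a $1$-handle to $(M\sqcup V)\times I$ gives a cobordism $C$ from $M\sqcup V$ to $M\#V$. By van Kampen's theorem, the frame bundles of $M$, $M^\circ$, $M\#V$ and $C$ all have the same fundamental group. So $\phi$ determines unique structures on $M\#V$ and on $C$, which we also call $\phi$. In particular $[M\#V]=[M]+[V]$ in $\Omega_4$.
\end{example}

Recall that $K=K3\#(S^2\times S^2)$. It is simply connected and spin, and $\sigma(K)=-16$.

\begin{lemma}\label{lem:rochlin}
Give $K\times S^1$ a structure with $a\neq0$. Then $n[K\times S^1]\neq0$ in $\Omega_5$ for every odd $n>0$.
\end{lemma}

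\begin{proof}
Suppose that $n$ copies of $K\times S^1$ bound a $6$-manifold $W$ with structure. Let $L\to W$ be the real line bundle with $w_1(L)=a$. Over each boundary component $L$ is the pullback of the M\"obius bundle on $S^1$. So $L$ has a section, transverse to zero, whose zero set is a (possibly nonorientable) $5$-manifold $P$ with boundary $n$ copies of $K$. From $TW|_P=TP\oplus L|_P$, together with $w_1(W)=0$ and~\eqref{eq:w2}, we obtain
\[
w_1(P)=a|_P\qquad\text{and}\qquad w_2(P)=0.
\]

Choose a section of $\det TP\cong L|_P$, transverse to zero, that induces the given orientation on each copy of $K$ in $\partial P$. Its zero set is a closed $4$-manifold $Q$. From $TP|_Q=TQ\oplus L|_Q$ we obtain $w_1(Q)=0$ and $w_2(Q)=0$, so $Q$ is spin.

The section orients the complement in $P$ of an open tubular neighbourhood of $Q$. This complement is an oriented cobordism between $n$ copies of $K$ and the double cover $\wt Q\to Q$ formed by the boundary of the neighbourhood. Both the section and the normal direction pointing away from $Q$ change sign across $Q$, so the two sheets of $\wt Q$ induce the same orientation on $Q$. As the signature is multiplicative in finite covers,
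\[
-16n=\sigma(\wt Q)=2\sigma(Q).
\]
By Theorem~\ref{thm:rochlin} the right-hand side is divisible by $32$, so $n$ is even.
\end{proof}

\section{An invariant of diffeomorphisms}\label{sec:mu}

For a connected manifold $Y$ with a structure $\phi$, write $\Diffeo(Y,\phi)$ for the group of diffeomorphisms whose derivative preserves $\phi$.

\begin{lemma}\label{lem:extend}
Let $S$ be a circle or a pair of pants, and let $E\to S$ be a smooth bundle with fibre $Y$ and monodromy in $\Diffeo(Y,\phi)$. Then $\phi$ extends to a structure on $E$, and $H^1(S;\Z/4)$ acts freely and transitively on the set of extensions.
\end{lemma}

\begin{proof}
The fibre of $\Fr(E)\to S$ is the frame bundle of $TY\oplus\R^{\dim S}$. Since $H^2(S;\Z/4)=0$, the Serre spectral sequence gives an exact sequence
\[
0\lra H^1(S;\Z/4)\lra H^1(\Fr(E);\Z/4)\lra H^1(\Fr(Y);\Z/4)^{\pi_1(S)}\lra0.\qedhere
\]
\end{proof}

In particular, suppose that $Y$ is a boundary component of a connected manifold $Z$ with structure, and that $G$ is a structure-preserving diffeomorphism of $Z$ which restricts to a diffeomorphism $g$ of $Y$. Restriction from $T_G$ to $T_g$ commutes with the action of $H^1(S^1;\Z/4)$. So every extension of $\phi$ to $T_g$ extends further to $T_G$, compatibly with the structure on $Z$. Taking $G=\Id$ shows that
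\begin{equation}\label{eq:bounds}
\text{if $(Y,\phi)$ is null-bordant, then so is $(Y\times S^1,\psi)$ for every extension $\psi$ of $\phi$.}
\end{equation}

\begin{lemma}\label{lem:sum}
Let $M$ and $V$ be as in Example~\ref{ex:sum}. Suppose that $g\in\Diffeo(M,\phi)$ fixes the disc used to form $M\#V$, and let $x$ be the centre of this disc. Then $g\#\Id$ preserves $\phi$. For every extension $\psi$ of $\phi$ to $T_g$, there are an extension $\psi'$ of $\phi$ to $T_{g\#\Id}$ and a structure $\psi''$ on $V\times S^1$ such that
\[
[T_{g\#\Id},\psi']=[T_g,\psi]+[V\times S^1,\psi'']\in\Omega_5.
\]
Moreover, $a$ takes the same value on the $S^1$ factor of $V\times S^1$ as on the circle $\{x\}\times S^1\subset T_g$.
\end{lemma}

\begin{proof}
Let $G$ be the diffeomorphism of the cobordism $C$ that is $g\times\Id$ on $M\times I$ and the identity elsewhere. It preserves $\phi$, because the extension of $\phi$ from $M$ to $C$ is unique. So $\psi$ extends over $T_G$, which is a cobordism from $T_g\sqcup(V\times S^1)$ to $T_{g\#\Id}$. The two circles in the statement are homotopic in $T_G$, along the core of the $1$-handle.
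\end{proof}

\begin{proposition}\label{prop:mu}
Let $Y$ be a closed connected $4$-manifold with a null-bordant structure $\phi$. For $g\in\Diffeo(Y,\phi)$, choose an extension $\psi$ of $\phi$ to $T_g$ and put $\mu(g)=[T_g,\psi]\in\Omega_5$.
\begin{enumerate}[label=(\roman*)]
\item\label{it:hom} The class $\mu(g)$ is independent of $\psi$, and $\mu\colon\Diffeo(Y,\phi)\to\Omega_5$ is a homomorphism.
\item\label{it:pi} Smoothly pseudo-isotopic elements of $\Diffeo(Y,\phi)$ have the same image under $\mu$.
\item\label{it:stab} If $g'$ is any stabilisation of $g$, then $\mu(g')$ is defined and equals $\mu(g)$.
\end{enumerate}
\end{proposition}

\begin{proof}
\ref{it:hom} For $g,h\in\Diffeo(Y,\phi)$, there is a $Y$-bundle over a pair of pants $S$ that is a cobordism from $T_g\sqcup T_h$ to $T_{gh}$. The group $H^1(S;\Z/4)$ restricts isomorphically to the first cohomology of the union of any two boundary circles. So by Lemma~\ref{lem:extend}, an extension of $\phi$ to this cobordism can be prescribed on any two of its boundary components. Take $h=\Id$ and prescribe extensions $\psi_0$ and $\psi_1$ on the two copies of $T_g$. The third component is $Y\times S^1$, so \eqref{eq:bounds} gives $[T_g,\psi_0]=[T_g,\psi_1]$. The cobordism for general $h$ now gives $\mu(gh)=\mu(g)+\mu(h)$.

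\ref{it:pi} Let $F$ be a smooth pseudo-isotopy from $g_0$ to $g_1$, which we may take to be a product near the ends. Then $F^{-1}\circ(g_0\times\Id)$ descends to a diffeomorphism $T_{g_0}\to T_{g_1}$ that is the identity near the fibre $Y\times\{0\}$. It pulls back an extension of $\phi$ to an extension of $\phi$.

\ref{it:stab} A smooth isotopy of $g$ stays in $\Diffeo(Y,\phi)$ and, by~\ref{it:pi}, does not change $\mu(g)$. So we may assume that $g$ fixes a disc and that $g'=g\#\Id_V$, where $V=\#_k(S^2\times S^2)$. The manifold $V$ bounds a simply connected spin manifold, so $[V]=0$ and $[Y\#V]=0$ in $\Omega_4$. Now apply Lemma~\ref{lem:sum}. The term $[V\times S^1,\psi'']$ vanishes by~\eqref{eq:bounds}.
\end{proof}

\section{Proof of Theorem~\ref{thm:B}}\label{sec:proof}

\subsection{The $4$-manifold $X$}
Put $N=K\#K$ and $M=A\#\ol N$. Choose a disc $B$ in $M$, and two disjoint discs $B_1$ and $B_2$ in its interior. Replacing each $B_i$ by a copy of $K^\circ$ turns $B$ into $N^\circ$, and turns $M$ into the manifold
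\[
X=M\#K\#K=A\#\ol N\#N
\]
of Theorem~\ref{thm:B}. By Examples~\ref{ex:A} and~\ref{ex:sum}, $M$ and $X$ have structures $\phi$ with $a\neq0$, and
\[
[X]=[A]+[\ol N]+[N]=0\in\Omega_4.
\]
So $\mu$ is defined on $\Diffeo(X,\phi)$. Both structures are determined by their restrictions to the complement of $B$ in $M$. They are therefore preserved by diffeomorphisms of $M$ supported in $B$, and of $X$ supported in $N^\circ$, respectively.

Since $\pi_1(M)=\Z/2$, the group $\pi_1\Fr(M)$ has order at most $4$. Since $a\neq0$, the homomorphism $\phi\colon\pi_1\Fr(M)\to\Z/4$ is onto. Hence it is an isomorphism, and it sends the loop in the fibre to $2$.

\subsection{Pushing a smooth summand}
Move the disc $B_1$ through $M\setminus B_2$ and back to its starting position, in such a way that its frame traces out a loop $\gamma$ in $\Fr(M)$ with $\phi(\gamma)=1$. By isotopy extension, this motion comes from a smooth isotopy $h_t$ of $M$ such that $h_0=\Id$, every $h_t$ fixes $B_2$, and $h_1$ also fixes $B_1$. Extending $h_1$ by the identity over the two copies of $K^\circ$ defines a diffeomorphism $r$ of $X$.

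\begin{lemma}\label{lem:r}
The diffeomorphism $r$ preserves $\phi$, and $3\mu(r)\neq0$.
\end{lemma}

\begin{proof}
Form $M'=M\#K$ at the disc $B_2$. Then $g_t=h_t\#\Id$ is an isotopy of $M'$ starting at the identity, and $r=g_1\#\Id$, with the sum formed at $B_1$. The map $(y,t)\mapsto(g_t(y),t)$ identifies $T_{g_1}$ with $M'\times S^1$. Give $T_{g_1}$ the structure that it inherits as the boundary of $M'\times D^2$, where the latter has the structure pulled back from $M'$. Then $[T_{g_1}]=0$, and the class $a$ is pulled back from $M'$.

Let $x$ be the centre of $B_1$. The circle $\{x\}\times S^1\subset T_{g_1}$ projects to the loop $t\mapsto g_t(x)$ in $M'$, on which $a$ is nonzero because $\phi(\gamma)$ is odd. By Lemma~\ref{lem:sum}, $r$ preserves $\phi$, and $\mu(r)=[K\times S^1]$ for a structure with $a\neq0$. Now apply Lemma~\ref{lem:rochlin} with $n=3$.
\end{proof}

\subsection{Pushing topological summands}
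The intersection form of $K$ is $2(-E_8)\oplus4H$, where $H$ is the hyperbolic form. By Theorem~\ref{thm:freedman} there is a closed simply connected topological $4$-manifold $U$ with form $(-E_8)\oplus2H$, and $K$ is homeomorphic to $U\#U$.

Choose disjoint smooth discs $D_1,D_2$ in the interior of $B_1$, and $D_3,D_4$ in the interior of $B_2$. Then $K^\circ$ is homeomorphic, rel.\ boundary, to the result of replacing the two discs in $B_i$ by copies of $U^\circ$. In this way we identify $X$, as a topological manifold, with the result of replacing each of $D_1,\dots,D_4\subset M$ by $U^\circ$. A diffeomorphism $u$ of $M$ that permutes these four parametrised discs induces a homeomorphism $\wh u$ of $X$, which permutes the copies of $U^\circ$ in the same way. For example, $\wh{h}_1=r$.

Let $\mathcal E$ be the space of ordered quadruples of disjoint smooth discs in $M$, based at $(D_1,\dots,D_4)$. Taking derivatives at the centres gives a weak equivalence from $\mathcal E$ to the subspace of $\Fr(M)^4$ consisting of frames at distinct points. The complement of this subspace is a finite union of submanifolds of codimension $4$, so
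\[
\pi_1(\mathcal E)\cong(\pi_1\Fr(M))^4\cong(\Z/4)^4.
\]
Here the $i$th coordinate is the value of $\phi$ on the loop of frames traced out by $D_i$. Extend a loop in $\mathcal E$ to a smooth isotopy $u_t$ of $M$ with $u_0=\Id$, and take the topological isotopy class of $\wh u_1$. This defines a homomorphism
\[
p\colon(\Z/4)^4\lra\pi_0\Homeo(X),
\]
namely the connecting map of the fibration $\Diffeo(M)\to\mathcal E$ followed by $u\mapsto\wh u$.

\begin{lemma}\label{lem:p}
The homomorphism $p$ has the following properties.
\begin{enumerate}[label=(\roman*)]
\item\label{it:p1} $p(1,1,0,0)=[r]$.
\item\label{it:p2} $p(2v)=1$ for every $v\in(\Z/4)^4$.
\item\label{it:p3} There is a diffeomorphism $d\in\Diffeo(X,\phi)$ such that, for every $v\in(\Z/4)^4$,
\[
[d]\,p(v_1,v_2,v_3,v_4)\,[d]^{-1}=p(v_3,v_1,v_2,v_4).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{it:p1} The isotopy $h_t$ fixes $D_3$ and $D_4$. It carries $D_1$ and $D_2$ along with $B_1$, so their frames trace out loops freely homotopic to $\gamma$.

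\ref{it:p2} Twice the $i$th basis vector is represented by rotating $D_i$ through one full turn. This loop extends to an isotopy $u_t$ supported in a slightly larger disc inside $B$. The homeomorphism $\wh u_1$ is supported in $N^\circ$ and is the identity on the four copies of $U^\circ$, which carry all of $H_2(N^\circ;\Z)$. So it is topologically isotopic to the identity by Theorem~\ref{thm:PQ}.

\ref{it:p3} By the smooth disc theorem there is a diffeomorphism $s$ of $M$, supported in the interior of $B$, that acts on the discs by $D_1\mapsto D_2\mapsto D_3\mapsto D_1$ and $D_4\mapsto D_4$. It preserves $\phi$. So if an isotopy $u_t$ represents $(v_1,v_2,v_3,v_4)$, then $s\,u_t\,s^{-1}$ represents $(v_3,v_1,v_2,v_4)$. This proves the formula with $\wh s$ in place of $d$.

The homeomorphism $\wh s$ is supported in $N^\circ$, and it induces an isometry of the intersection form of $N$. Theorem~\ref{thm:wall} applies to $N=(K\#K3)\#(S^2\times S^2)$, so this isometry is induced by a diffeomorphism of $N$. After an isotopy, that diffeomorphism fixes the disc complementary to $N^\circ$. It then defines a diffeomorphism $d$ of $X$ supported in $N^\circ$, which therefore preserves $\phi$. Applying Theorem~\ref{thm:PQ} to the restriction of $d^{-1}\wh s$ to $N^\circ$ gives $[d]=[\wh s\,]$.
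\end{proof}

\subsection{Completing the proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Define
\[
f=r\circ(d\,r\,d^{-1})\circ(d^2r\,d^{-2})\in\Diffeo(X,\phi).
\]
By Lemma~\ref{lem:p}, in $\pi_0\Homeo(X)$ we have
\[
[f]=p(1,1,0,0)\,p(0,1,1,0)\,p(1,0,1,0)=p(2,2,2,0)=1.
\]
So $f$ is topologically isotopic to the identity.

Since $\mu$ is a homomorphism to an abelian group, $\mu(f)=3\mu(r)$, and this is nonzero by Lemma~\ref{lem:r}. By Proposition~\ref{prop:mu}\,\ref{it:stab}, $\mu$ is nonzero on every stabilisation of $f$ and zero on every stabilisation of the identity. (The only structures on $X\#k(S^2\times S^2)$ are $\pm\phi$, and the vanishing of $\mu$ does not depend on the sign, so it does not matter how the stabilised manifolds are identified.) By Proposition~\ref{prop:mu}\,\ref{it:pi}, no stabilisation of $f$ is smoothly pseudo-isotopic to a stabilisation of the identity. This proves Theorem~\ref{thm:B}, and hence Theorem~\ref{thm:A}.
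\end{proof}

\begin{thebibliography}{AKMR15}

\bibitem[AKMR15]{AKMR15}
D.~Auckly, H.~J.~Kim, P.~Melvin, and D.~Ruberman, \emph{Stable isotopy in four dimensions}, J. Lond. Math. Soc. (2) \textbf{91} (2015), 439--463.

\bibitem[Fre82]{Fre82}
M.~H.~Freedman, \emph{The topology of four-dimensional manifolds}, J. Differential Geom. \textbf{17} (1982), 357--453.

\bibitem[Gab22]{Gab22}
D.~Gabai, \emph{3-spheres in the 4-sphere and pseudo-isotopies of $S^1\times S^3$}, arXiv:2212.02004.

\bibitem[GGHKP]{GGHKP}
D.~Gabai, D.~Gay, D.~Hartman, V.~Krushkal, and M.~Powell, \emph{Pseudo-isotopies of simply connected 4-manifolds}, arXiv:2311.11196.

\bibitem[Gom84]{Gom84}
R.~E.~Gompf, \emph{Stable diffeomorphism of compact 4-manifolds}, Topology Appl. \textbf{18} (1984), 115--120.

\bibitem[HS13]{HS13}
I.~Hambleton and Y.~Su, \emph{On certain 5-manifolds with fundamental group of order 2}, Q. J. Math. \textbf{64} (2013), 149--175.

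\bibitem[KP25]{KP25}
D.~Kasprowski and M.~Powell, \emph{Stably exotic 4-manifolds}, arXiv:2508.10499.

\bibitem[KT90]{KT90}
R.~C.~Kirby and L.~R.~Taylor, \emph{Pin structures on low-dimensional manifolds}, Geometry of low-dimensional manifolds, 2 (Durham, 1989), London Math. Soc. Lecture Note Ser. 151, Cambridge Univ. Press, 1990, 177--242.

\bibitem[Kre79]{Kre79}
M.~Kreck, \emph{Isotopy classes of diffeomorphisms of $(k-1)$-connected almost-parallelizable $2k$-manifolds}, Algebraic topology, Aarhus 1978, Lecture Notes in Math. 763, Springer, 1979, 643--663.

\bibitem[Kre84a]{Kre84a}
M.~Kreck, \emph{Some closed 4-manifolds with exotic differentiable structure}, Algebraic topology, Aarhus 1982, Lecture Notes in Math. 1051, Springer, 1984, 246--262.

\bibitem[Kre84b]{Kre84b}
M.~Kreck, \emph{Bordism of diffeomorphisms and related topics}, Lecture Notes in Math. 1069, Springer, 1984.

\bibitem[OP25]{OP}
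P.~Orson and M.~Powell, \emph{Mapping class groups of simply connected 4-manifolds with boundary}, J. Differential Geom. \textbf{131} (2025); arXiv:2207.05986.

\bibitem[OPRW25]{OPRW}
P.~Orson, M.~Powell, and O.~Randal-Williams, \emph{Smoothing topological pseudo-isotopies of 4-manifolds}, arXiv:2507.16984.

\bibitem[Per86]{Per86}
B.~Perron, \emph{Pseudo-isotopies et isotopies en dimension quatre dans la cat\'egorie topologique}, Topology \textbf{25} (1986), 381--397.

\bibitem[Qui82]{Qui82}
F.~Quinn, \emph{Ends of maps. III. Dimensions 4 and 5}, J. Differential Geom. \textbf{17} (1982), 503--521.

\bibitem[Qui86]{Qui86}
F.~Quinn, \emph{Isotopy of 4-manifolds}, J. Differential Geom. \textbf{24} (1986), 343--372.

\bibitem[Roc52]{Roc52}
V.~A.~Rochlin, \emph{New results in the theory of four-dimensional manifolds}, Dokl. Akad. Nauk SSSR \textbf{84} (1952), 221--224.

\bibitem[Wal64]{Wal64}
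C.~T.~C.~Wall, \emph{Diffeomorphisms of 4-manifolds}, J. London Math. Soc. \textbf{39} (1964), 131--140.

\end{thebibliography}

\end{document}
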